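# The planar Lane–Emden system with arbitrary large exponents: sharp bounds, bubbles of infinite mass, and classification of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u=v^p$, $-\Delta v=u^q$ with Dirichlet conditions in a planar domain, with no restriction on the relative size of $q\ge p\ge1$. We prove the sharp bound $\|v\|_\infty\le C(1+\frac{\log q}{p})$, which settles a conjecture and an open problem of Kamburov and Sirakov. We determine the limiting profile when $p,q\to\infty$ at arbitrary rates. Every radial entire solution of the Liouville system occurs as a profile, including those of infinite mass. Finally, in a generic simply connected domain and for all $p,q\ge p_0(\Omega)$, the solutions are in bijection with the critical points of the Kirchhoff–Routh functions. In a convex domain the solution is unique for all $p,q\ge p_0(\Omega)$.

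## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. We consider classical solutions of
$$-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Throughout, $1\le p\le q$ and $q\ge2$. The energy is $E=\int\nabla u\cdot\nabla v=\int u^{q+1}=\int v^{p+1}$.

Put $\Gamma(x)=\frac1{2\pi}\log\frac1{|x|}$. Write the Green function as $G(x,y)=\Gamma(x-y)-H(x,y)$ and let $R(x)=H(x,x)$. The Kirchhoff–Routh function of $k$ distinct points is
$$\Phi_k(x_1,\dots,x_k)=\sum_iR(x_i)-\sum_{i\ne j}G(x_i,x_j).$$

Chen, Li and Zou [CLZ1] asked for the limiting profile of solutions as $(p,q)$ approaches the critical hyperbola. In the plane this hyperbola lies at infinity.

### Previous results

* For bounded $q-p$ and bounded $pE$, [CLZ1] describes the concentration of solutions. For bounded $q-p$ and large $p$, [CLZ2] proves uniqueness in convex domains. For the scalar case $p=q$, uniqueness in convex domains was proved for large $p$ in [DGIP], and recently for all $p>1$ in [CLPZZ, BCDT].
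* Kamburov and Sirakov [KS] proved that $\|u\|_\infty\le C$, and that $\|v\|_\infty\le C$ when $q/p$ is bounded. They showed that $\|v\|_\infty\asymp\log q$ for $p=1$ in a disc. They conjectured the bound $C\log(pq)$ in general. They also posed the problem of finding the optimal relation between $p$ and $q$ that guarantees uniform boundedness.
* The strongest results so far are those of Guo and Pu [GP]. For *bounded $q/p$* they prove energy quantization, existence and local uniqueness at nondegenerate critical points of $\Phi_k$, the energy bound in simply connected domains, and uniqueness in convex domains. For *arbitrary $q/p$*, assuming $pE\le C$, they prove the upper bounds in Theorem 1 below and concentration at finitely many points, with a lower bound for the energy at each point. They also find the asymptotic energy and location of least energy solutions, and they treat the radial problem.
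* Least energy solutions with $p$ fixed and $q\to\infty$ are studied in [AST].

### New results

**Theorem 1.** *There is $C=C(\Omega)$ such that every solution of (1.1) satisfies*
$$\|u\|_\infty\le C,\qquad \|v\|_\infty\le C\Big(1+\frac{\log q}{p}\Big).$$
*Every least energy solution satisfies $\|v\|_\infty\ge C^{-1}(1+\frac{\log q}p)$. If $\Omega$ is simply connected, every solution satisfies $pE\le C$.*

This proves the conjecture of [KS] and solves their problem: in every domain, **the solutions are uniformly bounded if and only if $\log q=O(p)$.**

For $\kappa\ge0$ let $(U_\kappa,V_\kappa)$ be the radial solution of
$$-\Delta U=e^V,\qquad-\Delta V=\kappa e^U\quad\text{in }\mathbb R^2 \tag{1.2}$$
with $U(0)=V(0)=0$. Put $m(\kappa)=\frac\kappa{2\pi}\int e^{U_\kappa}$. For $\lambda\ge0$ let $L(\lambda)\ge1$ solve
$$L-1-\log L=\lambda,$$
and put $L(\infty)=\infty$.

**Theorem 2.** *Consider a sequence of solutions with $p\to\infty$ and $pE\le C$. (The energy bound is automatic if $\Omega$ is simply connected.) Suppose that*
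$$p/q\to\tau\in[0,1],\qquad (\log q)/p\to\lambda\in[0,\infty].$$
*Along a subsequence, there is a critical point $(x_1,\dots,x_k)$ of some $\Phi_k$ for which the following hold.*

**(a)** *Both $pu^{q+1}$ and $pv^{p+1}$ converge weakly to $4\pi e(1+\tau)\sum_i\delta_{x_i}$.*

**(b)** *Put $\alpha=2(1+\tau)e^{\tau/(1+\tau)}$ and $\beta=2(1+\tau)e^{1/(1+\tau)}$. In $C^1_{\rm loc}(\overline\Omega\setminus\{x_1,\dots,x_k\})$,*
$$pu\to2\pi\alpha\sum_iG(\cdot,x_i),\qquad pv\to2\pi\beta\sum_iG(\cdot,x_i).$$

**(c)** *The maxima $M,N$ of $u,v$ on a small disc about any $x_i$ satisfy*
$$M\to e^{\tau/(1+\tau)},\qquad N=(1+o(1))\,e^{1/(1+\tau)}L\Big(\frac{\log q}p\Big).$$

**(d)** *Let $z$ be a point of this disc with $u(z)=M$, and let $\varepsilon^2=M/(qN^p)$. The functions*
$$U_n(y)=q\Big(\frac{u(z+\varepsilon y)}M-1\Big),\qquad V_n(y)=p\Big(\frac{v(z+\varepsilon y)}N-1\Big)$$
*converge in $C^2_{\rm loc}(\mathbb R^2)$ to $(U_\kappa,V_\kappa)$, where $\kappa\in[0,1]$ is uniquely determined by*
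$$m(\kappa)=\frac{2(1+\tau)}{L(\lambda)}.$$

There are thus four regimes, and every $\kappa\in[0,1]$ occurs.

| Exponents | $m$ | Profile | $\lim N$ |
|---|---|---|---|
| $q\asymp p$ | $(2,4]$ | finite masses | $e^{1/(1+\tau)}$ |
| $q\gg p$, $\log q\ll p$ | $2$ | $\int e^V=\infty$ | $e$ |
| $\log q\asymp p$ | $(0,2)$ | $\int e^V=\infty$ | $eL(\lambda)$ |
| $\log q\gg p$ | $0$ | $e^U$ Gaussian, $V=0$ | $\infty$ |

Call a solution *$\rho$-close* to $(x_1,\dots,x_k)$ if
$$\Big|\frac{pE}{4\pi e(1+p/q)}-k\Big|<\frac12,\qquad \int_{B_\rho(x_i)}u^q>\frac2{3k}\int_\Omega u^q\quad\text{for all }i. \tag{1.3}$$
Call it *nondegenerate* if the system
$$-\Delta\xi=pv^{p-1}\eta,\qquad-\Delta\eta=qu^{q-1}\xi \tag{1.4}$$
has no nontrivial solution vanishing on $\partial\Omega$.

**Theorem 3.** *Let $\mathbf x$ be a nondegenerate critical point of $\Phi_k$. For each small $\rho>0$ there is $p_0$ such that, for all $q\ge p\ge p_0$, exactly one solution is $\rho$-close to $\mathbf x$. This solution is nondegenerate. Moreover:*

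1. *Suppose that $\Omega$ is simply connected and that every critical point of every $\Phi_k$ is nondegenerate. Then these critical points are finite in number. For all $q\ge p\ge p_0(\Omega)$, they correspond bijectively, modulo permutations, to the solutions of (1.1).*
2. *If $\Omega$ is convex, then (1.1) has exactly one solution for all $q\ge p\ge p_0(\Omega)$.*

The nondegeneracy hypothesis in part 1 holds for generic domains [BMP]. Uniqueness in convex domains for $p<p_0(\Omega)$ is not settled here. The limit $q\to\infty$ with $p$ bounded is described in Section 7.

When $q/p\to\infty$, the bubble carries a vanishing fraction of $\int v^p$. The usual method, which extracts a bubble and shows that it carries all the mass, therefore fails. We work instead from large scales to small ones. A concavity argument in the variable $p^{-1}\log(1/r)$ gives quantization. A balance of forces shows that $\nabla u$ is nearly radial at all intermediate scales. A virial identity combined with Jensen's inequality then prevents the peak from splitting.

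## 2. A priori bounds

Constants $c,C>0$ do not depend on $p$ or $q$. We write $\bar w_z(r)$ for the mean of $w$ over $\partial B_r(z)$. We use three standard tools.

**Boundary estimates** [KS, Proposition 2.1 and its proof]. There is $\delta_0(\Omega)>0$ with the following property. Put $\Omega'=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta_0\}$. For each $x\in\Omega\setminus\Omega'$ there is a subset of $\Omega'$ of measure at least $c$ on which $u\ge u(x)$ and $v\ge v(x)$. Also $\int v^p+\int u^q\le C$.

Hence both maxima are attained in $\Omega'$, the set $\Omega'$ carries a fixed fraction of $\int v^p$ and of $\int u^q$, and
$$u\le C\int_\Omega v^p,\qquad v\le C\int_\Omega u^q\qquad\text{on }\Omega\setminus\Omega'. \tag{2.1}$$

**Pohozaev identity.** Put $F=\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1}$. The symmetric tensor
$$\mathbb T=\nabla u\otimes\nabla v+\nabla v\otimes\nabla u+(F-\nabla u\cdot\nabla v)I$$
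is divergence free and has trace $2F$. Thus, for a holomorphic vector field $Z$ on a subdomain $D$,
$$\oint_{\partial D}\mathbb TZ\cdot\nu=\int_DF\operatorname{div}Z. \tag{2.2}$$

**Exponential integrability** [BM]. If $\varrho$ is a positive measure of mass at most $t<2$, Jensen's inequality gives
$$\int_{B_r(z)}\exp\Big(\int\log_+\frac r{|x-y|}\,d\varrho(y)\Big)dx\le C_tr^2. \tag{2.3}$$

### The upper bounds in Theorem 1

In this section $M=\|u\|_\infty$ and $N=\|v\|_\infty$. The maximum principle gives $M\le CN^p$ and $N\le CM^q$. Hence $M\ge C^{-(p+1)/(pq-1)}$ and $N\ge c$.

If $u(z)=M$ and $v\le N$ on $B_r(z)$, then $\bar u_z(s)\ge M-N^ps^2/4$ for $s\le r$. When $r^2=\theta M/(qN^p)$ with $\theta\le1$, Jensen's inequality yields
$$\int_{B_r(z)}u^q\ge\theta\,\frac{M^{q+1}}{qN^p}. \tag{2.4}$$
A small fixed $\theta$ ensures $r\le\delta_0$. As in [KS], it follows that
$$M^{q+1}\le CqN^p. \tag{2.5}$$

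For $z\in\Omega'$, the function $t\mapsto\bar v_z(\delta_0e^{-t})$ is positive, increasing and concave on $[0,\infty)$. Indeed, its derivative is $\frac1{2\pi}\int_{B_r(z)}u^q$ with $r=\delta_0e^{-t}$. By Jensen's inequality, $\pi r^2\bar v_z(r)^p\le\int v^p\le C$. So the function is at most $C$ at $t=p$, and concavity gives
$$\bar v_z(\delta_0e^{-t})\le C\Big(1+\frac tp\Big),\qquad \int_{B_{\delta_0e^{-p}}(z)}u^q\le\frac Cp. \tag{2.6}$$

Suppose $N\ge1$. Take $z$ with $v(z)=N$, and take $r=\delta_0(qN^p)^{-1/2}$. By (2.5) and (2.6),
$$N\le\bar v_z(r)+\tfrac14M^qr^2\le C\Big(1+\frac{\log q}p+\log N\Big).$$
Absorbing $\log N$ gives the bound for $N$. The argument did not use $p\le q$, so it also gives $M\le C(1+\frac{\log p}q)\le C$.

### The energy bound in Theorem 1

Let $r=\delta_0e^{-p}/2$ and $z\in\Omega'$. For $x\in B_r(z)\cap\Omega'$,
$$v(x)=\bar v_x(r)+\frac1{2\pi}\int_{B_{2r}(z)}\log_+\frac r{|x-y|}\,u^q(y)\,dy.$$
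We have $\|\log_+(r/|\cdot|)\|_{2p}\le Cpr^{1/p}$. So (2.6) and Minkowski's inequality give $\int_{B_r(z)\cap\Omega'}v^{2p}\le C^{2p}r^2$. Covering $\Omega'$ and using (2.1), we get $\|v\|_{2p}\le C$. Thus $E\le C$ for $p\le2$, and for a fixed large $K$,
$$\int_{\{v>K\}}v^{p+1}\le K^{1-p}C^{2p}\le e^{-p}\qquad(p\ge2). \tag{2.7}$$

Now let $\Omega$ be simply connected. Following the idea of [B], let $\Psi$ be a conformal map onto the unit disc and take $Z=\Psi/\Psi'$ in (2.2). On $\partial\Omega$ we have $Z\cdot\nu\ge c$ and $\mathbb T\nu=u_\nu v_\nu\,\nu$. The Poisson kernel is bounded below on $\partial\Omega\times\Omega'$, so $|u_\nu|\ge c\int v^p$ and $|v_\nu|\ge c\int u^q$. Therefore
$$c\int v^p\int u^q\le\frac{CE}p\le\frac{CM}p\int u^q.$$
Hence $\int v^p\le C/p$, and (2.7) gives $E\le C/p$. The lower bound in Theorem 1 is proved in Section 7.

## 3. The limit system

We quote one result from [CSW]. If $\kappa>0$ and a solution of (1.2) has finite masses $2\pi m'=\int e^V$ and $2\pi m=\kappa\int e^U$, then $U$ and $V$ are radial about a common point and
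$$\frac1m+\frac1{m'}=\frac12. \tag{3.1}$$

The function $\kappa e^{U_\kappa}$ is pointwise strictly increasing in $\kappa$. To see this, let $\kappa_2>\kappa_1>0$, and put $w=U_{\kappa_2}-U_{\kappa_1}+\log(\kappa_2/\kappa_1)$ and $z=V_{\kappa_1}-V_{\kappa_2}$. Then $\Delta w$ has the sign of $z$, and $\Delta z$ has the sign of $w$. Since $w(0)>0=z(0)$, both functions increase with $r$. As $m(0)=0$ and $m(1)=4$, a value $m(\kappa)\in[0,4]$ determines $\kappa$, and $\kappa\in[0,1]$.

If $2<m(\kappa)\le4$, then $e^{U_\kappa}=O(|y|^{-4})$ by (3.1). If $m(\kappa)\le2$, then $\int e^{V_\kappa}=\infty$, so $e^{U_\kappa}$ decays faster than every power.

The next two lemmas allow infinite mass.

**Lemma 4.** *Let $(U,V)$ solve (1.2) with $\kappa>0$. Assume that $e^U$ decays faster than every power, that $U=o(|y|^2)$, and that $V=\mathrm{const}+\kappa\Gamma*e^U$. Then $U$ and $V$ are radial about a common point.*

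*Proof.* We use moving planes in integral form, as in [CLO]. With $2\pi m=\kappa\int e^U$, we have $V=\mathrm{const}-m\log|y|+O(|y|^{-1})$. So $e^V$ differs from its circular mean by $O(|y|^{-1-m})$. The potential of this difference, taken with kernel $\Gamma(y-y')-\Gamma(y')$, is $o(|y|)$. By Liouville's theorem,
$$U(y)=U^{\rm rad}(|y|)+\ell\cdot y+o(|y|),\qquad (U^{\rm rad})'(r)=o(r),$$
for some $\ell\in\mathbb R^2$.

Let $\mathbf e$ be a unit vector with $\ell\cdot\mathbf e\le0$. Let $G_t$ be the Green function of the half-plane $\Pi_t=\{y\cdot\mathbf e>t\}$, and let $y^t$ be the reflection of $y$ in $\partial\Pi_t$. On $\Pi_t$ put $w_t(y)=U(y^t)-U(y)$ and $z_t(y)=V(y^t)-V(y)$.

The negative parts satisfy $w_t^-=o(|y|)$ and $z_t^-=O(|y|^{-1})$. Moreover $-\Delta w_t\ge-e^Vz_t^-$ and $-\Delta z_t\ge-\kappa e^Uw_t^-$. The Phragmén–Lindelöf principle gives
$$w_t^-\le G_t[e^Vz_t^-],\qquad z_t^-\le\kappa\,G_t[e^Uw_t^-].$$

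Put $s=\min(m,1)$ and $h=y\cdot\mathbf e-t$. We have $G_t(y,y')\le\log(1+2h/|y-y'|)$ and $e^{V(y')}\le C|y'|^{-s}$. Rearrangement gives $\int G_t(y,y')^2e^{V(y')}dy'\le Ch^{2-s}$. Applying Cauchy–Schwarz to the two inequalities above, we get
$$\|e^{U/2}w_t^-\|_2\le CI(t)\,\|e^{U/2}w_t^-\|_2,\qquad I(t)=\int_{\Pi_t\cap\{w_t<0\}}h^{2-s}e^U.$$
So $w_t,z_t\ge0$ whenever $I(t)$ is small. In particular this holds for large $t$.

Let $t_0$ be the infimum of the numbers beyond which $w_t,z_t\ge0$. It is finite because $e^U$ is integrable. The function $w_{t_0}$ is nonnegative and superharmonic. If it were positive, then $I(t)\to0$ as $t\to t_0$, contradicting the choice of $t_0$. So $w_{t_0}\equiv0$.

Thus $U$ has an axis of symmetry in every direction. All these axes pass through the barycentre of $e^U$, so $U$ is radial. Then so is $V$. ∎

**Lemma 5.** *Let $(U,V)=(U_\kappa,V_\kappa)$ with $0<\kappa\le1$. Suppose that*
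$$-\Delta X=e^VY,\qquad-\Delta Y=\kappa e^UX,\qquad\int e^UX=0,\qquad\int y\,e^UX=0.$$
*Assume that $Y$ is bounded, that $X=O(|y|^{3/2})$ if $m(\kappa)\le2$, and that $X=O(\log|y|)$ if $m(\kappa)>2$. Then*
$$(X,Y)=t\,(y\cdot\nabla U+2,\ y\cdot\nabla V+2)\quad\text{for some }t\in\mathbb R.$$

*Proof.* We have $\Gamma*(e^UX)=O(|y|^{-1})$, so $Y=\mathrm{const}+\kappa\Gamma*(e^UX)$.

Let $X_j,Y_j$ be the coefficients of $\cos j\vartheta$, or of $\sin j\vartheta$, for $j\ge1$. Put
$$K_jf(r)=\frac1{2j}\int_0^\infty\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^jf(s)\,s\,ds,\qquad\langle f,g\rangle=\int_0^\infty fg\,r\,dr.$$
Then $Y_j=K_j(\kappa e^UX_j)=O(1/r)$ and $X_j=K_j(e^VY_j)+\ell r^j$. The first term in $X_j$ is $o(r)$, so $\ell=0$ for $j\ge2$.

Differentiating (1.2) and using $U',V'=o(r)$ gives
$$|U'|=K_1(e^V|V'|),\qquad|V'|=K_1(\kappa e^U|U'|).$$
By the symmetry of $K_1$, both $\langle X_1,\kappa e^U|U'|\rangle$ and $\langle X_1-\ell r,\kappa e^U|U'|\rangle$ equal $\langle Y_1,e^V|V'|\rangle$. So $\ell=0$ for $j=1$ as well. Since the kernel of $K_j$ is at most that of $K_1$,
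$$\langle|X_j|,\kappa e^U|U'|\rangle\le\langle|Y_j|,e^V|V'|\rangle\le\langle|X_j|,\kappa e^U|U'|\rangle<\infty.$$
For $j\ge2$ the kernel inequality is strict, so $X_j=Y_j=0$. For $j=1$, equality forces $X_1$ to have one sign. Then $\int y\,e^UX=0$ gives $X_1=Y_1=0$.

So $(X,Y)$ is radial. The pair $(y\cdot\nabla U+2,\,y\cdot\nabla V+2)$ solves the linear system and satisfies $\int e^UX=0$. Subtract a multiple of it to arrange $Y(0)=0$. If now $X(0)>0$, then $Y$ decreases and $X$ increases for all $r$, contradicting $\int e^UX=0$. The case $X(0)<0$ is symmetric. So the remainder vanishes. ∎

## 4. Proof of Theorem 2

We pass to subsequences freely and usually omit the index $n$.

### 4.1. Concentration points

By Hölder's inequality, $pv^p$ and $pu^q$ are bounded in $L^1$. Suppose the weak limit of $pu^q$ gives mass less than $1$ to a point $x\in\Omega$. By (2.3), $e^{4pv}$ is bounded in $L^1$ near $x$. Since $v^p\le2^{-p}e^{2pv}$, we get $pv^p\to0$ in $L^2$ near $x$. Hence $pu$ is bounded near $x$, and then so is $pv$.

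Together with (2.1), this shows that $u,v=O(1/p)$ locally uniformly outside a finite set $\{x_1,\dots,x_k\}\subset\Omega$. The set is nonempty because $\|u\|_\infty\ge c$. We obtain
$$pv^p\rightharpoonup2\pi\sum\alpha_i\delta_{x_i},\qquad pu^q\rightharpoonup2\pi\sum\beta_i\delta_{x_i},\qquad pu^{q+1},\ pv^{p+1}\rightharpoonup2\pi\sum\mathcal E_i\delta_{x_i},$$
with $\beta_i>0$. The last two limits agree because, on a small disc about $x_i$, $\int(v^{p+1}-u^{q+1})=\oint(uv_\nu-vu_\nu)=O(p^{-2})$. Hölder's inequality gives $\mathcal E_i\ge\beta_i$.

Away from the $x_i$, the functions $pu$ and $pv$ converge in $C^1$ to the corresponding sums of Green functions. Apply (2.2) on a small disc, first with $Z=x-x_i$ and then with constant $Z$. In the limit,
$$\alpha_i\beta_i=2(1+\tau)\mathcal E_i,\qquad \alpha_i\beta_i\nabla R(x_i)=\sum_{j\ne i}(\alpha_i\beta_j+\alpha_j\beta_i)\nabla_xG(x_i,x_j). \tag{4.1}$$
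In particular $\alpha_i>0$. Once $\alpha_i,\beta_i$ are shown to have the values in (b), statement (a) and the equation $\nabla\Phi_k=0$ follow from (4.1).

Fix $i$ and drop it from the notation. Let $D$ be a small disc about $x_i$ of diameter less than $1$. Put
$$a=\frac1{2\pi}\int_Dv^p,\qquad b=\frac1{2\pi}\int_Du^q,\qquad d\mu=\frac{u^q\chi_D\,dx}{2\pi b}.$$
Then $pa\to\alpha$ and $pb\to\beta$. In $D$,
$$v(x)=b\int\log\frac1{|x-y|}\,d\mu(y)+h_v(x),\qquad u=\Gamma*(v^p\chi_D)+h_u,$$
where $h_u,h_v$ are harmonic and $O(1/p)$ in $C^1$.

Let $M,N,z,\varepsilon,U_n,V_n$ be as in Theorem 2. Concentration forces $pM^q\to\infty$ and $pN^p\to\infty$. So $\varepsilon\to0$ and $M,N\ge1-o(1)$. On the rescaled disc, $U_n,V_n\le0=U_n(0)$ and
$$-\Delta U_n=\Big(1+\frac{V_n}p\Big)^p,\qquad-\Delta V_n=\kappa_n\Big(1+\frac{U_n}q\Big)^q,\qquad\kappa_n=\frac{pM^{q+1}}{qN^{p+1}}.$$
The right sides have integrals $2\pi qa/M$ and $2\pi m_n$, where $m_n=pb/N$. By (2.4), $\kappa_n\le Cm_n\le C$. By Harnack's inequality, $U_n$ is locally bounded.

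We will prove the decay estimate
$$(u/M)^q\le C_j(1+|y|)^{-j}\quad\text{for }x=z+\varepsilon y\in D, \tag{4.2}$$
for every $j<4$ if $\tau>0$, and for every $j$ if $\tau=0$. We first record its consequences. In the variable $y$, the density of $\mu$ is $O((1+|y|)^{-3})$. Hence in $D$,
$$v=b\Big(\log\frac1{\varepsilon+|x-z|}+O(1)\Big),\qquad V_n=-m_n\big(\log(1+|y|)+O(1)\big). \tag{4.3}$$
In particular $N=b(\log\frac1\varepsilon+O(1))$, which means
$$N=\Big(\frac\beta2+o(1)\Big)\Big(\frac{\log q}p+\log N\Big)+o(1). \tag{4.4}$$
By elliptic estimates, $(U_n,V_n)$ converges in $C^2_{\rm loc}$ to a solution $(U,V)$ of (1.2), with $V=\mathrm{const}+\kappa\Gamma*e^U$ and $\kappa\int e^U=2\pi\lim m_n$. By (4.3), $V_n$ attains its maximum at bounded $y$, so $\max V=0$. Thus $(U,V)=(U_\kappa,V_\kappa)$ as soon as $(U,V)$ is radial about some point.

It remains to prove (4.2) and radial symmetry, and to compute the constants.

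### 4.2. The case $\tau>0$

This case is due to [GP]. We include a short proof, based on the Pohozaev argument of [CLZ1].

By Theorem 1, $M$ and $N$ have finite limits $M_\infty$ and $N_\infty$. Inequality (2.4) with the components exchanged gives $\kappa_n\ge c$. If $V_n\to-\infty$ locally, then $U_n\to0$ by Liouville's theorem, contradicting $m_n\le C$. So by Harnack's inequality, $(U_n,V_n)$ converges to a solution of (1.2) with finite masses $2\pi m'$ and $2\pi m$. This solution is radial by [CSW].

Fatou's lemma gives $\alpha\ge\tau m'M_\infty$ and $\beta\ge mN_\infty$. Also $\mathcal E\le N_\infty\alpha$ and $\mathcal E\le M_\infty\beta$. By (4.1) and (3.1),
$$1=\frac{2\mathcal E+2\tau\mathcal E}{\alpha\beta}\le\frac{2N_\infty}\beta+\frac{2\tau M_\infty}\alpha\le\frac2m+\frac2{m'}=1.$$
So all four inequalities are equalities. This gives $m=\tau m'=2(1+\tau)$, and in particular $m'\ge4$.

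It also shows that the bounded functions $f_n=(1+V_n/p)^p$, extended by zero outside the rescaled disc, converge in $L^1(\mathbb R^2)$. Now
$$U_n(y)=\frac1{2\pi}\int\log\frac{|y'|}{|y-y'|}\,f_n(y')\,dy'+O(1).$$
For $|y'|\le R\le|y|/2$, the logarithm is at most $C_R-\log|y|$. It is always at most $\log(1+|y|)+\log_+\frac1{|y-y'|}$. Taking $R$ large proves (4.2).

Finally, (4.4) gives $\log N_\infty=2/m=1/(1+\tau)$, and $\kappa_n\asymp1$ gives $M_\infty=N_\infty^\tau$. Thus $\alpha=mM_\infty$ and $\beta=mN_\infty$ have the stated values.

### 4.3. The case $\tau=0$: quantization

We have $\kappa_n\le C$, and $pN\le C(p+\log q)=o(q)$ by Theorem 1. Hence $M\to1$. Therefore $\mathcal E=\beta$, and $\alpha=2$ by (4.1).

**Lemma 6.** *We have $\beta=2e$. There are points $x^*=x_n^*$ such that $\mu(B_{e^{-ps}}(x^*))\to1$ for every $s<1/2$.*

*Proof.* For $x\in D$ and $s\in\mathbb R$ put
$$\psi_x(s)=pb\int\min\Big(s,\ \frac1p\log\frac1{|x-y|}\Big)d\mu(y),\qquad\sigma(x)=\tfrac12\log v(x).$$
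Then $v(x)=\psi_x(\sigma(x))+\mathcal D(x)+O(1/p)$, where
$$\mathcal D(x)=\frac b2\int\log_+\frac1{v(x)^p|x-y|^2}\,d\mu(y).$$

Write $f=v(x)^p$ and $r=|x-y|$. The quantity $f\log_+\frac1{fr^2}$ is at most $2\sqrt f/r$, and also at most $3f\log p+p^{-3}r^{-2}$. With $K$ from (2.7), use the first bound for $r<K^{-p}$ and the second otherwise. This gives
$$\frac1{2\pi a}\int_{D\cap\{v\le K\}}\mathcal D\,v^p\le\frac{C\log p}p.$$
The mean of $v$ with respect to the probability density $v^p\chi_D/(2\pi a)$ tends to $\mathcal E/\alpha=\beta/2$. By (2.7) and the last estimate, the set where $v>K$ or $\mathcal D>p^{-1/2}$ contributes $o(1)$ to this mean. So there are points $x^*$ with
$$\beta/2-o(1)\le v(x^*)\le K,\qquad\mathcal D(x^*)\to0.$$
Necessarily $x^*\to x_i$. For fixed $s>0$, Jensen's inequality gives
$$\psi_{x^*}(s)=\bar v_{x^*}(e^{-ps})+o(1)\le e^{2s}+o(1).$$

Let $\psi$ and $\sigma$ be the limits of $\psi_{x^*}$ and $\sigma(x^*)$. The function $\psi$ is concave, and
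$$\psi(0)=0,\qquad\psi(s)\le\min(\beta s,e^{2s}),\qquad\psi(\sigma)=e^{2\sigma}\ge\beta/2.$$
Hence $\sigma>0$, and the left derivative of $\psi$ at $\sigma$ is at least $2e^{2\sigma}\ge\beta$. Concavity forces $\psi(s)=\beta s$ on $[0,\sigma]$. Thus $\beta=2e^{2\sigma}$ and $\beta\sigma=e^{2\sigma}$, so $\sigma=1/2$ and $\beta=2e$. The equality $\psi(1/2)=\beta/2$ gives the last assertion. ∎

We now have $\liminf N\ge\mathcal E/\alpha=e$. By (4.4), the number $L_n=N/e$ satisfies $L_n-1-\log L_n=\frac{\log q}p+o(L_n)$. This gives (c) and $m_n\to2/L(\lambda)$. So only (4.2) and radial symmetry remain.

### 4.4. The case $\tau=0$: intermediate scales

Fix a small absolute constant $\delta_1>0$. Let $d=d_n$ be the least radius of a disc of $\mu$-measure $1-\delta_1$. Take the centre of such a disc as origin, and write $\bar v=\bar v_0$.

By Lemma 6, for $0<s<1/2$ we eventually have $d\le e^{-ps}$, and $\mu(B_{e^{-ps}})\to1$. Consequently $\bar v(e^{-ps})\to2es$ for these $s$, and $\liminf\bar v(d)\ge e$. Put
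$$r_1=e^{-p/3},\quad r_2=e^{-2p/5},\quad\varphi(r)=\bar v(r)^p,\quad\gamma(r)=\frac{pb}{\bar v(r)},\quad a(r)=\frac1{2\pi}\int_{B_r}v^p.$$
For large $n$ we have $\gamma\le4$ on $(0,2r_1]$. Also $\limsup\gamma(d)\le2$, and
$$-r\varphi'(r)=\gamma(r)\varphi(r)\mu(B_r),\qquad a(r)\ge\int_0^r\varphi(s)s\,ds\ge\tfrac12r^2\varphi(r). \tag{4.5}$$

**Lemma 7.** *There are absolute constants $\delta_*,C_*>0$ with the following property. Fix $\delta\le\delta_*$ and suppose that $\mu(B_\rho)\ge1-\delta$, where $\rho=\rho_n$. Then for large $n$,*
$$\Big|\nabla u(x)+a(|x|)\frac x{|x|^2}\Big|\le C_*\delta\,\frac{a(|x|)+1/q}{|x|}\qquad\text{for }\ \rho/\delta^2\le|x|\le r_2.$$

*Proof.* **Step 1: $v^p$ is nearly radial.** Let $\rho/\delta\le r\le r_1$ and $A_r=\{r\le|x|\le2r\}$. Write $v(x)=\bar v(|x|)+bw(x)$. On $A_r$,
$$|w(x)|\le C\delta+\int_{|y|>\rho}\log_+\frac r{|x-y|}\,d\mu(y).$$
Let $\|\cdot\|_s$ denote the $L^s$ norm for normalized area on $A_r$. Minkowski's inequality and (2.3) give $\|w\|_8\le C\delta$ and $\|e^{4|w|}\|_8\le C$. We have $|v^p-\varphi|\le\gamma\varphi|w|e^{4|w|}$, and $\gamma,\varphi$ vary by bounded factors on $A_r$. Hence
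$$\|v^p-\varphi\|_4\le C\delta\gamma(r)\varphi(r). \tag{4.6}$$
In the same way,
$$\Big\|\frac{v^{p+1}-\bar v^{p+1}}{p+1}\Big\|_1\le C\delta b\varphi(r),\qquad\Big\|\nabla v+\frac{bx}{|x|^2}\Big\|_1\le\frac{C\delta b}r. \tag{4.7}$$
By (4.5) and (4.6), $a(2r)\le Ca(r)$.

**Step 2: $\nabla u$ is nearly radial up to a constant.** Let $g$ be $v^p\chi_D$ minus its circular mean. Then
$$W(x):=\nabla u(x)+a(|x|)\frac x{|x|^2}=\nabla\Gamma*g+\nabla h_u.$$
Fix $r\in[\rho/\delta^2,r_2]$ and $x\in A_r$. Each of the following regions contributes at most $C\delta a(r)/r$ to the convolution:

* $|y|<\delta r$, because $g$ has zero integral there;
* $\delta r<|y|<r/2$, by (4.6) and (4.5);
* $r/2<|y|<4r$, by Hölder's inequality, (4.6) and (4.5).

The rest of $W$ is the gradient of a function harmonic in $B_{4r}$. On $B_{2r}$ its Hessian is at most
$$C\delta\int_r^{r_1}\gamma\varphi\,\frac{ds}s+Cr_1^{-2}\le C\delta\varphi(r).$$
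For the integral we used (4.5). For the last term we used $\varphi(r)\ge\varphi(r_2)=(4e/5+o(1))^p$ and $4e/5>e^{2/3}$. Thus $W=\ell+O(\delta a(r)/r)$ on $A_r$, for a constant vector $\ell$.

**Step 3: balance of forces.** By (2.2), $\oint_{\partial B_s}\mathbb T\nu=0$. Average this over $s\in(r,2r)$. The purely radial terms contribute zero. The pair of fields $\ell$ and $-bx/|x|^2$ contributes $-2\pi b\ell$. We estimate the other terms by Step 2, (4.7), and $\int_{A_r}u^{q+1}\le C\delta b$. The result is
$$b|\ell|\le C\delta b\Big(|\ell|+\frac{a(r)}r+r\varphi(r)+\frac1{qr}\Big).$$
For small $\delta$, this and (4.5) prove the lemma. ∎

Beyond $r_2$ a cruder bound suffices:
$$u\le\tfrac45+o(1)\quad\text{on }D\setminus B_{r_2}. \tag{4.8}$$
To prove it, let $x\in D$ with $|x|\ge r_2$. On $D\cap B_{r_2/2}(x)$,
$$v^p\le\Big(\frac{4e}5+o(1)\Big)^p\exp\Big(3\int_{|y|>r_2/4}\log_+\frac{r_2}{|\cdot-y|}\,d\mu(y)\Big).$$
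The measure in the exponent has mass $o(1)$. By Cauchy–Schwarz and (2.3),
$$u(x)\le a\log\frac2{r_2}+Cr_2^2\Big(\frac{4e}5+o(1)\Big)^p+o(1).$$
Since $pa\to2$ and $\frac45e^{1/5}<1$, this gives (4.8).

### 4.5. The case $\tau=0$: the peak does not split

Put $\theta_n=qd^2\varphi(d)$ and $m=\lim\gamma(d)\in[0,2]$. We show that $\theta_n\asymp1$. Let $\hat\mu_n$ be $\mu$ in the variable $y=x/d$, and put
$$\hat U_n=\frac{u(dy)-\bar u(d)}{d^2\varphi(d)},\qquad\hat V_n=p\,\frac{v(dy)-\bar v(d)}{\bar v(d)}.$$
Then $-\Delta\hat U_n=(1+\hat V_n/p)^p\le e^{\hat V_n}$. Locally uniformly,
$$\hat V_n(y)=\gamma(d)\int\log\frac{\max(1,|y'|)}{|y-y'|}\,d\hat\mu_n(y')+o(1).$$
By the minimality of $d$, every unit disc has $\hat\mu_n$-measure at most $1-\delta_1$. Since $m(1-\delta_1)<2$, (2.3) shows that $e^{\hat V_n}$ is bounded in $L^s_{\rm loc}$ for some $s>1$.

**Step 1: $\theta_n\ge c$.** Suppose $\theta_n\to0$, and let $R=\delta_1^{-2}$. Then $qa(Rd)\to0$. By Lemma 7, the oscillation of $qu$ on $\partial B_{Rd}$ is at most $C\delta_1$, with $C$ absolute. The Laplacian of $y\mapsto qu(dy)$ tends to zero in $L^s(B_R)$, so the same bound holds in $B_{Rd}$, up to $o(1)$.

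Also $\max_{B_d}u\ge1$, because $b/d^2\to\infty$. For $\delta_1$ small, $u^q$ therefore varies by a factor of at most $2$ on $B_{Rd}$. This gives $\mu(B_d)\le2R^{-2}$, a contradiction.

**Step 2: decay.** By (4.5), $\varphi(sd)\ge\varphi(d)s^{-2-o(1)}$ for bounded $s\ge1$. Hence $qa(Rd)\ge\theta_n(\log R-o(1))$ for each fixed $R$.

Given $j$, Lemma 7 therefore provides $R_j$ such that $|x|^ju^q$ decreases along rays in $R_jd\le|x|\le r_2$. Since $d^{-2}\le CqN^p$, we have $\log(1/d)=o(q)$. So (4.8) gives $u^q\le d^j$ on $D\setminus B_{r_2}$. Thus
$$u^q(x)\le C_jM^q(1+|x|/d)^{-j}\quad\text{in }D. \tag{4.9}$$
The monotonicity along rays and $\mu(B_{r_2})\to1$ also show that $\hat\mu_n$ is tight. Its limit $\hat\mu$ is a probability measure with all moments finite. By the bound on unit discs, $\hat\mu$ is not a Dirac mass.

It follows that $\hat V_n\to\hat V=c_0-m\int\log|\cdot-y'|\,d\hat\mu(y')$ in $L^1_{\rm loc}$, for a constant $c_0$. Both $(1+\hat V_n/p)^p$ and $(1+\hat V_n/p)^{p+1}$ converge to $e^{\hat V}$ in $L^1_{\rm loc}$. Lemma 7 bounds $\nabla\hat U_n$ on large circles, so $\hat U_n$ converges locally uniformly to a function $\hat U$.

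By tightness, Lemma 7 applies with every small $\delta$ and $\rho=O(d)$. Put $\hat a(r)=\frac1{2\pi}\int_{B_r}e^{\hat V}$, so that $\hat a(r)\ge\log r$. We obtain
$$\nabla\hat U(y)=-\hat a(|y|)\frac y{|y|^2}+o\Big(\frac{\hat a(|y|)}{|y|}\Big)\qquad\text{as }|y|\to\infty. \tag{4.10}$$
In particular $\hat U\to-\infty$ at infinity. If $m=0$, then $\hat V=0$, and Liouville's theorem gives
$$\hat U=\mathrm{const}-\tfrac14|y-y_0|^2. \tag{4.11}$$

Finally, $d^2\varphi(d)\le2a\to0$, and so $\bar u(d)\to1$. Hence the density of $\hat\mu_n$ is a constant multiple of $\exp(\theta_n(\hat U+o(1)))$, locally uniformly.

**Step 3: $\theta_n\le C$.** Suppose $\theta_n\to\infty$. Then $\hat\mu$ is supported on the compact set where $\hat U$ is maximal. Outside that set the densities tend to zero locally uniformly, so $\hat U_n$ and $\hat V_n$ converge there in $C^1_{\rm loc}$. If $m=0$, then (4.11) makes $\hat\mu$ a Dirac mass, a contradiction.

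Let $m>0$, and take the barycentre of $\hat\mu$ as origin. Apply (2.2) with $Z=x$ on $B_{Rd}$, and divide by $d^2\varphi(d)\bar v(d)/p$. The terms containing $u^{q+1}$ become $O(1/\theta_n)$. For large $R$ we get
$$2\int_{B_R}e^{\hat V}=R\oint_{\partial B_R}\big(2\hat U_\nu\hat V_\nu-\nabla\hat U\cdot\nabla\hat V+e^{\hat V}\big).$$
On $\partial B_R$ we have $\hat V=c_0-m\log R+O(R^{-2})$ and $\nabla\hat V=-my/R^2+O(R^{-3})$. By (4.10), $\nabla\hat U=o(R)$. Therefore
$$(2-m)\int_{B_R}e^{\hat V-c_0}=2\pi R^{2-m}+o(1)\qquad\text{as }R\to\infty.$$
This is impossible for $m=2$. For $m<2$, use $\int_{B_R}|y-y'|^{-m}dy\le2\pi R^{2-m}/(2-m)$ to get
$$\int_{B_R}\Big[\int|y-y'|^{-m}d\hat\mu(y')-\exp\int\log|y-y'|^{-m}d\hat\mu(y')\Big]dy\le o(1).$$
By Jensen's inequality the bracket is nonnegative, so it vanishes almost everywhere. Then $|y-y'|$ is constant on the support of $\hat\mu$ for almost every $y$. Hence $\hat\mu$ is a Dirac mass, again a contradiction.

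**Conclusion.** We have $\theta_n\asymp1$. By (4.9), $z=O(d)$, and the density of $\hat\mu_n$ is $O((1+|y|)^{-j})$ for every $j$. Hence $N=\bar v(d)+O(b)$. This gives $N^p\asymp\varphi(d)$, $\varepsilon\asymp d$ and $m_n\to m$. So (4.9) is (4.2).

The limit $U$ is a rescaled translate of $\hat U$, up to an additive constant. If $m=0$, it is radial by (4.11). If $m>0$, then (4.10) gives $U=o(|y|^2)$, and Lemma 4 applies. This proves Theorem 2. ∎

## 5. Nondegeneracy

**Proposition 8.** *In Theorem 2, suppose that $(x_1,\dots,x_k)$ is a nondegenerate critical point of $\Phi_k$. Then the solutions are nondegenerate for large $n$.*

As in the scalar case [GILY], the proof uses local Pohozaev identities. Suppose that $(\xi^0,\eta^0)\neq0$ solves (1.4) with zero boundary values for every $n$. We write $\varpi$ for any quantity that is $O(e^{-cp})$ for some $c>0$.

Near each $x_i$ we use the notation of Section 4.1, with $D=D_i$ and with the origin at the maximum point $z$. Put $P=(v/N)^{p-1}$ and $Q=(u/M)^{q-1}$. With $j$ as in (4.2), estimates (4.2) and (4.3) give
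$$Q(1+|U_n|)\le C_j(1+|y|)^{-j},\qquad P\le C(1+|y|)^{-m_n(1-1/p)}. \tag{5.1}$$
Also $\varepsilon=\varpi$. By (4.3), $v\le1/2$ for $|x|\ge e^{-cp}$, so $\int_D|x|(v^{p-1}+v^p)\,dx=\varpi$.

### Step 1: removing the translations

In $D_i$ put
$$\xi=\xi^0-\omega_i\cdot\nabla u,\qquad\eta=\eta^0-\omega_i\cdot\nabla v,\qquad\zeta=qu^{q-1}\xi.$$
The pair $(\xi,\eta)$ solves (1.4). We choose $\omega_i\in\mathbb R^2$ so that $\int_Dx\,\zeta=0$. This is possible because $\int_Dx\otimes\nabla(u^q)=-2\pi bI+\varpi$. Define
$$A_i=\frac1{2\pi a}\int_Dpv^{p-1}\eta,\qquad B_i=\frac1{2\pi b}\int_D\zeta,\qquad X_n(y)=\frac qM\xi(\varepsilon y),\qquad Y_n(y)=\frac pN\eta(\varepsilon y).$$
Then $-\Delta X_n=PY_n$ and $-\Delta Y_n=\kappa_nQX_n$.

Let $\sigma=1/2$ if $\tau>0$, and $\sigma=3$ if $\tau=0$. With $\frac12D_i$ the concentric disc of half the radius, define an inner and an outer norm:
$$S=\max_i\sup_{\varepsilon y\in D_i}\frac{|X_n(y)|}{(1+|y|)^\sigma},\qquad T=\sum_i|\omega_i|+p\sup_{\Omega\setminus\bigcup\frac12D_i}\big(|\xi^0|+|\eta^0|\big).$$
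On $\partial D$, the functions $\xi,\eta$ and their gradients are $O(T/p)$. In particular $A,B=O(T)$. By (5.1),
$$|\zeta|(1+|U_n|)\le CSb\,\varepsilon^{-2}(1+|y|)^{-13/4}, \tag{5.2}$$
so also $B=O(S)$.

Write $\eta=Bv+\eta_1$. The source $-\Delta\eta_1=\zeta-Bu^q$ has zero integral on $D$ and is bounded by the right side of (5.2). Also $\eta_1=O(T/p)$ on $\partial D$. Hence
$$|\eta_1|\le Cb\Big(\frac S{1+|y|}+T\Big). \tag{5.3}$$
It follows that
$$\int_D|x|\big(|\zeta|+pv^{p-1}|\eta|\big)\,dx\le\varpi(S+T). \tag{5.4}$$
At a fixed distance from the origin, both sources are pointwise at most $\varpi(S+T)$.

Let $I_1=\int_Du^q\xi$ and $I_2=\int_Dv^p\eta$. Green's formula shows that $I_2-qI_1$ and $I_1-pI_2$ are $O(T/p^2)$. So $qI_1$ and $pI_2$ are $O(T/p^2)$. Substituting $u=M(1+U_n/q)$ and $v=N(1+V_n/p)$, we find
$$B=-\frac1q\,\frac{\int QX_nU_n\,dy}{\int(u/M)^q\,dy}+O\Big(\frac Tp\Big),\qquad A=-\frac1p\,\frac{\int PY_nV_n\,dy}{\int(v/N)^p\,dy}+O\Big(\frac Tp\Big). \tag{5.5}$$
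In particular $B=O(S/q+T/p)$.

Any two solutions of (1.4) in a disc satisfy, on its boundary,
$$\oint\big(\xi'\eta_\nu-\eta\,\xi'_\nu+\eta'\xi_\nu-\xi\,\eta'_\nu\big)=0. \tag{5.6}$$
For $(\xi',\eta')$ we will use $(\partial_lu,\partial_lv)$ and the dilation pair
$$\Big(x\cdot\nabla u+\frac{2(p+1)}{pq-1}u,\ \ x\cdot\nabla v+\frac{2(q+1)}{pq-1}v\Big). \tag{5.7}$$

### Step 2: $T\le C(1/q+e^{-c_1p})S$ for a small fixed $c_1>0$

Otherwise normalize $T=1$, so that $(1/q+e^{-c_1p})S\to0$. Then $B_i\to0$, and the right side of (5.4) remains exponentially small. Denote the limits of $A_i,\omega_i$ by the same letters.

In $D_i$ we have $-\Delta\eta^0=\zeta+\omega_i\cdot\nabla(u^q)$, and similarly for $\xi^0$. Green's representation gives
$$\frac{p\xi^0}{2\pi\alpha}\to\sum_j\big(A_jG(\cdot,x_j)-\omega_j\cdot\nabla_yG(\cdot,x_j)\big),\qquad\frac{p\eta^0}{2\pi\beta}\to-\sum_j\omega_j\cdot\nabla_yG(\cdot,x_j)$$
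in $C^1$ away from the $x_j$. Let $\chi$ be the sum of these two limits, and let $g=\sum_jG(\cdot,x_j)$. Near $x_i$, with $\Gamma$ centred at $x_i$, write
$$g=\Gamma+g_i,\qquad\chi=A_i\Gamma+2\omega_i\cdot\nabla\Gamma+\chi_i,$$
with $g_i,\chi_i$ harmonic. Note that $\nabla g_i(x_i)=-\frac12\nabla_{x_i}\Phi_k=0$.

In the limit, (5.6) for $(\xi^0,\eta^0)$ becomes $\oint(\psi\chi_\nu-\chi\psi_\nu)=0$, for $\psi=(x-x_i)\cdot\nabla g$ and for $\psi=\partial_lg$. The first choice gives $A_i=0$ for all $i$. The second gives
$$D^2g_i(x_i)\,\omega_i-\tfrac12\nabla\chi_i(x_i)=0.$$
The left side is the derivative of $\nabla g_i(x_i)$ when the whole configuration moves in the direction $\omega=(\omega_1,\dots,\omega_k)$. So $D^2\Phi_k\,\omega=0$, and $\omega=0$. Both limits vanish, contradicting $T=1$.

In particular $S>0$. Normalize $S=1$ and fix an index $i$ at which the maximum is attained. Then $T,B=O(1/q+\varpi)$. By (5.3),
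$$Y_n=pB\,\frac vN+\tilde Y_n,\qquad|\tilde Y_n|\le Cm_n\Big(\frac1{1+|y|}+T\Big). \tag{5.8}$$
In particular $Y_n$ is bounded.

### Step 3: the limit is a nonzero multiple of the dilation

Suppose $\tau>0$. Then $\Delta X_n=O((1+|y|)^{-2-c})$, and $X_n$ is bounded at $0$ and on the boundary. So $|X_n|\le C\log(2+|y|)$.

Suppose $\tau=0$. Outside $\frac12D$ we have $|X_n|\le Cq\le C|y|^2$. In $D$,
$$\xi=pBu+\Gamma*(pv^{p-1}\eta_1\chi_D)+\text{a bounded harmonic function}.$$
Let $\mathcal N$ be the logarithmic potential in which, for $|y'|>1$, the kernel $\Gamma(y-y')$ has its first order Taylor polynomial at $y=0$ subtracted. On the rescaled disc $\frac12D$ we then have
$$X_n=\text{an affine function}+pBU_n+\mathcal N[P\tilde Y_n]+O(N^{-p}|y|^2).$$
Here $pB\to0$, and $|U_n|\le C(1+|y|^2)$ by Harnack's inequality. By (5.1), $m_n\int_{|y|>1}P|y|^{-2}dy\le C$. With (5.8), this gives
$$|\mathcal N[P\tilde Y_n]|\le C(1+|y|)^{3/2}+CT(1+|y|)^{5/2}.$$
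The affine function has bounded coefficients, because $X_n$ is bounded on $B_1$. Thus
$$|X_n|\le C(1+|y|)^{3/2}+o(1)(1+|y|)^{5/2}.$$

In both cases the supremum defining $S$ is attained at bounded $y$. So $(X_n,Y_n)$ converges locally to a pair $(X,Y)$ with $X\not\equiv0$. This pair satisfies the equations and growth conditions of Lemma 5. It satisfies the two moment conditions by (5.2), $B\to0$, and the choice of $\omega_i$.

Put $m=\lim m_n$. If $\tau=0$, then (5.8) gives $|Y|\le Cm/(1+|y|)$.

If $m=0$, then $Y=0$ and $X$ is affine. The moment conditions give $X=0$, a contradiction. If $m>0$, Lemma 5 gives
$$(X,Y)=t\,(y\cdot\nabla U+2,\ y\cdot\nabla V+2),\qquad t\ne0.$$
Then $Y\to t(2-m)$ at infinity, which excludes $m<2$.

### Step 4: excluding the dilation when $m\ge2$

Now $\lambda=0$. So $N$ is bounded, $q=e^{o(p)}$, and $T=O(1/q)$.

Fix a circle about the origin inside $D$. By the first moment bounds, near this circle
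$$u=2\pi a\Gamma+h_u,\quad v=2\pi b\Gamma+h_v,\quad\xi=2\pi aA\Gamma+h_\xi,\quad\eta=2\pi bB\Gamma+h_\eta,$$
with errors $\varpi$ in $C^2$ for $u,v$ and in $C^1$ for $\xi,\eta$. The functions $h_\xi,h_\eta$ are harmonic in $D$ and are $O(T/p)+\varpi$.

Use (5.7) in (5.6). The undifferentiated terms of (5.7) contribute $O(T/p^3)+\varpi$. Up to $\varpi$, the function $x\cdot\nabla u$ agrees near the circle with $-a+x\cdot\nabla h_u$, which is harmonic in $D$ and equals $-a$ at the origin. The same holds for $v$, with $b$ in place of $a$. We obtain $2\pi ab(A+B)=O(T/p^3)+\varpi$, so
$$q(A+B)\to0. \tag{5.9}$$

On the other hand, $\int Ue^U(y\cdot\nabla U+2)=2\int e^U$. So (5.5) gives $qB\to-2t$.

If $\tau>0$, the same computation gives $pA\to-2t$. This contradicts (5.9).

If $\tau=0$, put
$$\mathcal M=\int(v/N)^p\,dy=\frac{2\pi qa}M\asymp\frac qp,\qquad J=\frac1{\mathcal M}\int(v/N)^p|V_n|\,dy.$$
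We have $\mathcal M\to\infty$, $(v/N)^p\le1$, and $|V_n|\ge\log(1+|y|)-C$ by (4.3). Hence $J\to\infty$.

By (5.1) and (4.3), $\int P|V_n|(1+|y|)^{-1}dy\le C$. Splitting at $v=1/2$ gives $\int P|V_n|\,dy\le C\mathcal MJ+\varpi$. Inserting (5.8) into (5.5), we find
$$qA=qBJ+O(1)+O(J/p)=(-2t+o(1))J.$$
This again contradicts (5.9), and Proposition 8 is proved. ∎

## 6. Proof of Theorem 3

We deform the exponents to the scalar case, using the continuation method of [L]. We need three known results.

* Let $\mathbf x$ be a nondegenerate critical point of $\Phi_k$. The Dirichlet problem $-\Delta u=u^p$ has a family of positive solutions with bounded $pE$ that concentrates at $\mathbf x$ as $p\to\infty$ [EMP]. Any two such families coincide for large $p$ [ILY, Theorem 1.3].
* If $\Omega$ is convex, $\Phi_k$ has no critical point for $k\ge2$ [GT].
* If $\Omega$ is convex, $R$ has exactly one critical point, and it is nondegenerate [CF].

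Choose $\rho$ so small that the closed discs $\overline{B_\rho(x_i)}$ are disjoint, lie in $\Omega$, and have $\mathbf x$ as the only critical point in their product.

Consider a sequence of solutions with $p\to\infty$ that satisfies (1.3) with non-strict inequalities. By Theorem 2, each concentrating subsequence has exactly $k$ peaks, one in each closed disc. So it concentrates at $\mathbf x$. It therefore eventually satisfies the strict inequalities, and it is eventually nondegenerate by Proposition 8. Hence there is $p_0$ such that, for all $q\ge p\ge p_0$, the non-strict inequalities imply both the strict ones and nondegeneracy.

For $(p,q)$ in a compact set, the solutions form a compact subset of $C(\overline\Omega)^2\setminus\{0\}$, by Section 2. Apply the implicit function theorem to the equation $(u,v)=(G[v_+^p],G[u_+^q])$. It shows that the number of solutions $\rho$-close to $\mathbf x$ is finite and locally constant on the connected set $\{q\ge p\ge p_0\}$.

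For $p=q$, testing the difference of the equations with $u-v$ gives $u=v$. So this number is one, by the scalar result.

Assume now the hypotheses of part 1. Every critical point produces solutions, and $pE\le C$ by Theorem 1. So only finitely many $k$ occur.

Suppose some $\Phi_k$ had infinitely many critical points $\mathbf x^l$. Choose solutions $\rho_l$-close to $\mathbf x^l$, with disjoint discs, $\rho_l\to0$ and $p_l\to\infty$. By Theorem 2 and (1.3), a subsequence of $\mathbf x^l$ converges to a critical point of $\Phi_k$. That critical point is not isolated, contradicting nondegeneracy.

Thus the critical points are finite in number. For small $\rho$ and large $p$, Theorem 2 shows that every solution is $\rho$-close to exactly one of them, modulo permutations. This proves part 1. Part 2 follows from [GT] and [CF]. ∎

## 7. Bounded $p$, and sharpness of Theorem 1

Let $\Lambda$ be the norm of the compact operator $G:L^{(q+1)/q}(\Omega)\to L^{p+1}(\Omega)$. Testing with $u^q$ shows that every solution has $E\ge\Lambda^{-(p+1)(q+1)/(pq-1)}$. A positive extremal function gives, after scaling, a solution with equality. So the least energy solutions are those for which $u^q$ is extremal.

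Since $\Lambda$ increases with the domain, comparison with a disc and Section 2 give $pE\le C$ for least energy solutions in every $\Omega$.

The convergence of least energy solutions for fixed $p$ is studied in [AST]. What we need is the rate in the last assertion below.

**Proposition 9.** *Let $q\to\infty$ and $p\to p_*\in[1,\infty)$. Every sequence of solutions has a subsequence along which*
$$u^q\rightharpoonup\mu_*\ne0,\qquad v\to G\mu_*\ \text{ in every }L^s,\ s<\infty,\qquad u\to u_*=G[(G\mu_*)^{p_*}]\ \text{ in }C^1(\overline\Omega).$$
*Moreover $\max u_*=1$, and $\mu_*$ is supported in $\{u_*=1\}$.*

*Put $\Theta_p(x)=\int G(x,y)^{p+1}dy$. For least energy solutions, $\mu_*=b_*\delta_{x_0}$, where $x_0$ maximizes $\Theta_{p_*}$ and $b_*=\Theta_{p_*}(x_0)^{-1/p_*}$. For these solutions,*
$$\|v\|_\infty=\Big(\frac{b_*}{4\pi}+o(1)\Big)\log q.$$

*Proof.* The convergence follows from $\int u^q\le C$ and elliptic estimates. The lower bound for $M$ in Section 2, together with (2.5) and $N\le C\log q$, gives $M\to1$. This proves the assertions about general solutions.

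Consider least energy solutions, and put $\mu_n=u^q\,dx/\int u^q$. Test $\Lambda$ with the indicator function of a disc of radius $1/q$ about a maximum point of $\Theta_p$. By Hölder's inequality and the extremality of $u^q$,
$$\int(G\mu_n)^{p+1}\ge\Big(1-\frac Cq\Big)\Lambda^{p+1}\ge\max\Theta_p-\frac{C\log q}q.$$

For $s,t\ge0$ and $p\ge1$ we have $s^{p+1}\ge t^{p+1}+(p+1)t^p(s-t)+|s-t|^{p+1}$. Take $s=G(x,y)$ and $t=G\mu_n(x)$, and integrate. This gives
$$\int(\max\Theta_p-\Theta_p)\,d\mu_n+\int\|G(\cdot,y)-G\mu_n\|_{p+1}^{p+1}\,d\mu_n(y)\le\frac{C\log q}q. \tag{7.1}$$

Fix a compact set $\mathcal K\subset\Omega$ with $\mu_n(\mathcal K)\to1$. For distinct $y,y'\in\mathcal K$, we have $G(\cdot,y)-G(\cdot,y')\ge1$ on a disc of radius $c|y-y'|$ about $y$. So (7.1) implies
$$\iint_{\mathcal K\times\mathcal K}|y-y'|^2\,d\mu_n\,d\mu_n\le\frac{C\log q}q.$$
Hence some disc of radius $q^{-1/2}\log q$, centred in $\mathcal K$, has $\mu_n$-measure $1-o(1)$. Thus $\mu_*=b_*\delta_{x_0}$. The point $x_0$ maximizes $\Theta_{p_*}$ by (7.1), and $u_*(x_0)=1$ determines $b_*$.

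Evaluating $v$ at the centre of this disc gives $N\ge(\frac{b_*}{4\pi}-o(1))\log q$. Conversely, for $r=(qN^p)^{-1/2}$,
$$N\le\Big(\frac1{2\pi}\log\frac1r+C\Big)\int u^q+Cr^2M^q.$$
With (2.5), this gives the matching upper bound. ∎

**End of the proof of Theorem 1.** Suppose that $N/(1+\frac{\log q}p)\to0$ along a sequence of least energy solutions. Since $N\ge c$, we have $(\log q)/p\to\infty$. If $p$ is bounded along a subsequence, this contradicts Proposition 9. If $p\to\infty$, it contradicts Theorem 2(c), because $L(\lambda)\ge1+\lambda$. ∎
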